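\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathptmx,microtype,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand\phi{\varphi}
\newcommand\inter{\operatorname{int}}
\newcommand\ca{\operatorname{ca}}
\newcommand\rab{\operatorname{Rab}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\bc{\mathbf{c}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}

\begin{document}

\title{Deep lattice points in zonotopes by counting reduced fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beck and Schymura proved that if a lattice zonotope in $\RR^d$ has an interior lattice point, then it has one whose coefficient of asymmetry is at most an explicit number $w(d)-1 \in \Theta(d\log\log d)$, and that this number is optimal. Their argument rests on Schark's solution of the lonely rabbit problem. We give a short elementary proof of the whole theorem, which includes a proof of Schark's result. The arithmetic part is a union bound over the units modulo a common denominator, and the geometric part consists of choosing a vertex of a polytope.
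\end{abstract}

\maketitle

\section{Introduction}

Two questions meet in this note. How far from the integers can several fractions be moved by a common multiplier? And how close to the center of a lattice zonotope can one find a lattice point? We describe the arithmetic question first.

Let $\|x\|$ be the distance from $x\in\RR$ to $\ZZ$. The \emph{Lonely Rabbit Problem}, a discrete relative of the lonely runner conjecture, asks for the value of
\[
\rab(d) := \inf_{\alpha\in(\RR\setminus\ZZ)^d}\ \sup_{q\in\ZZ}\ \min_{1\le i\le d}\|q\alpha_i\| \, .
\]
Write $\phi$ for Euler's function and $\omega(z)$ for the number of distinct primes dividing~$z$. Put $h(z):=0$ for prime~$z$ and $h(z):=\omega(z)$ for composite~$z$, and let
\[
w(d) := \max\left\{ z\in\ZZ_{\ge 3} : \tfrac12\phi(z)+h(z)\le d \right\}.
\]
The set on the right contains~$3$, and it is finite because $\phi(z)\to\infty$. Wills~\cite{wills2} found $\rab(d)$ for $d\le 3$. Cusick~\cite{cusick} proposed the formula $\rab(d)=1/w(d)$ and verified it for $d\le 7$, and Schark~\cite{schark} proved it for all~$d$. The growth of $\rab(d)$ was determined by Schark \& Wills~\cite{scharkwills}; see also the survey~\cite[Section~10.5]{perarnauserra}.

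We turn to the geometric question. The depth of an interior point~$\bu$ of a convex body~$K$ is measured by the \emph{coefficient of asymmetry}
\[
\ca(K,\bu) := \min\left\{\lambda\ge 1 : \bu-K\subseteq\lambda(K-\bu)\right\}.
\]
A \emph{lattice zonotope} with $m$ generators is a set $Z=G[0,1]^m$ with $G\in\ZZ^{d\times m}$, that is, the Minkowski sum of the segments joining the origin to the columns of~$G$. Our goal is a simple proof of the following result.

\begin{theorem}[{Beck \& Schymura~\cite[Theorem~1]{beckschymura}}]
\label{thm:main}
If a lattice zonotope $Z\subseteq\RR^d$, with any number $m\ge d$ of generators, has an interior lattice point, then some $\bu\in\inter(Z)\cap\ZZ^d$ satisfies
\[
\ca(Z,\bu)\le w(d)-1\in\Theta(d\log\log d) \, .
\]
In no dimension can $w(d)-1$ be replaced by a smaller number.
\end{theorem}

The proof in~\cite{beckschymura} reduces to parallelepipeds by means of a Steinitz-type theorem, obtained by tiling a facet of~$Z$. It then quotes~\cite{schark} for the bound and~\cite{scharkwills} for its growth. The main difficulty thus lies in the following statement, which we prove from scratch.

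\begin{theorem}[Schark~\cite{schark}]
\label{thm:rabbit}
For every set $A\subseteq\QQ\setminus\ZZ$ with at most $d$ elements, there is an integer~$q$ such that $\|q\alpha\|\ge 1/w(d)$ for all $\alpha\in A$.
\end{theorem}

The idea is to choose $q$ at random among the units modulo the common denominator of~$A$. If an element of~$A$ lands near an integer too often, then from a single divisor of its denominator we write down an integer $z>w(d)$ that violates the maximality of~$w(d)$. This step, Proposition~\ref{prop:count}, is our main contribution. It needs neither a computer nor estimates on primes. Apart from basic properties of~$\phi$ and of vertices of polytopes, the only result quoted in our proof of Theorem~\ref{thm:main} is the textbook lower bound for~$\phi$, and it enters only in the $\Theta$-statement.

Several ingredients are borrowed. Jumping from one interior lattice point to another by a multiplier is the method of Pikhurko~\cite{pikhurko} for simplices, adapted to parallelepipeds in~\cite{beckschymura}. Union bounds over multipliers go back to Wills' bound $\frac1{2d}$ for lonely runners~\cite{wills1}, and our removal of large primes is in the spirit of the prime filtering lemma of Barajas \& Serra~\cite[Lemma~2]{barajasserra}. The extremal examples come from~\cite{cusick,beckschymura}. We know the papers~\cite{wills1,wills2,cusick,schark,scharkwills} only through the accounts in~\cite{beckschymura,perarnauserra}, so individual steps may have counterparts there. This applies in particular to the first and last steps in the proof of Theorem~\ref{thm:rabbit}, which the shape of Cusick's formula suggests.

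Section~\ref{sect:ca} contains the two geometric facts that we need. In Section~\ref{sect:rabbits} we estimate $w(d)$ and prove Theorem~\ref{thm:rabbit}. Section~\ref{sect:deep} gives the extremal examples and the proof of Theorem~\ref{thm:main}, and Section~\ref{sect:outlook} comments on the reach of the method.

\section{The Coefficient of Asymmetry in a Zonotope}
\label{sect:ca}

Throughout this section, $G\in\ZZ^{d\times m}$ has rank~$d$ and $Z=G[0,1]^m$. Then
\[
\inter(Z)=G(0,1)^m .
\]
Indeed, $G$ is an open map, and every interior point of~$Z$ equals $(1-\varepsilon)\bv+\varepsilon\bc$ for some $\bv\in Z$ and $0<\varepsilon<1$, where $\bc=G(\frac12,\dots,\frac12)^\intercal$. The depth of a point can be estimated from any of its preimages in the open cube (compare~\cite[Section~2]{beckschymura}).

\begin{proposition}
\label{prop:cube}
For every $\by\in(0,1)^m$,
\[
\ca(Z,G\by)\le\frac{1}{\min_j\|y_j\|}-1 \, ,
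\]
with equality if $m=d$.
\end{proposition}

\begin{proof}
The inclusion $\by-[0,1]^m\subseteq\lambda([0,1]^m-\by)$ says that $1-y_j\le\lambda y_j$ and $y_j\le\lambda(1-y_j)$ for all~$j$, that is, $\lambda+1\ge 1/\min_j\|y_j\|$. Applying~$G$ preserves the inclusion, and so does applying $G^{-1}$ when $m=d$.
\end{proof}

Next we pick a preimage that, for the purposes of Theorem~\ref{thm:rabbit}, has only $d$ coordinates. This is a coordinate form of the Steinitz-type theorem in~\cite[Section~6]{beckschymura}, and it follows from the usual count of tight constraints in linear programming.

\begin{proposition}
\label{prop:vertex}
Every $\bv\in\inter(Z)\cap\ZZ^d$ equals $G\bx$ for some rational $\bx\in(0,1)^m$ such that the numbers $\|x_1\|,\dots,\|x_m\|$ take at most $d$ distinct values.
\end{proposition}

\begin{proof}
The rational polytope
\[
\left\{(\bx,t)\in\RR^{m+1} : G\bx=\bv,\ t\ge 0,\ t\le x_j\le 1-t \text{ for all } j\right\}
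\]
has a point with $t>0$, and hence a vertex $(\bx,t)$ with $t>0$. This vertex is rational. If $t=\frac12$, then all $x_j$ equal~$\frac12$. Otherwise, for each~$j$ at most one of the inequalities $t\le x_j\le 1-t$ is tight. A vertex satisfies at least $m+1$ constraints with equality, and $G\bx=\bv$ accounts for~$d$ of them. So $\|x_j\|=t$ for all but at most $d-1$ indices~$j$.
\end{proof}

\section{Reduced Fractions and Lonely Rabbits}
\label{sect:rabbits}

From now on we abbreviate $w=w(d)$. Since $h\le\omega$ and $\phi(z)$ is even for $z\ge3$, the maximality of~$w$ gives
\begin{equation}
\label{eqn:maximal}
\tfrac12\phi(z)+\omega(z)\ge d+1\qquad\text{for every integer } z>w \, .
\end{equation}
We first record how large $w$ is.

\begin{proposition}
\label{prop:size}
We have $w>2d$ and $w\ge 3(d-1)$ for all $d\ge1$. Moreover, $w\in\Theta(d\log\log d)$.
\end{proposition}

\begin{proof}
For $d\le3$ the number $2d+1$ is prime, so $w\ge 2d+1\ge 3(d-1)$. For $d\ge4$, let $j$ be the power of~$2$ with $j\le d-2<2j$. Then $\frac12\phi(6j)+h(6j)=j+2\le d$, so $w\ge 6j\ge 3(d-1)>2d$.

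Now let $d$ be large. Landau's theorem $\liminf_{n\to\infty}\phi(n)\log\log n/n=e^{-\gamma}>0$ (see~\cite[Theorem~328]{hardywright}) and $\phi(w)\le 2d$ show that $w/\log\log w\in O(d)$. Conversely, let $\ell=\lfloor\sqrt{\log w}\rfloor$, so that $\ell!\le e^{\ell^2}\le w$, and choose $z=2^i\,\ell!$ with $w<z\le 2w$. The primes dividing~$z$ are the primes $p\le\ell$, and $\prod_{p\le\ell}(1-1/p)^{-1}\ge\sum_{a\le\ell}1/a>\log\ell$. By~\eqref{eqn:maximal},
\[
d<w\prod_{p\le\ell}\Bigl(1-\frac1p\Bigr)+\ell<\frac{w}{\log\ell}+\ell\in O\Bigl(\frac{w}{\log\log w}\Bigr).
\]
Thus $d\in\Theta(w/\log\log w)$. This implies $\log\log d\sim\log\log w$, and the claim follows.
\end{proof}

The next proposition says that, for any denominator, few reduced fractions lie near zero.

\begin{proposition}
\label{prop:count}
Let $n>w$ be an integer, and let $k$ be the number of integers~$a$ with $\gcd(a,n)=1$ and $|a|<n/w$. Then
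\[
\frac{\phi(n)}{k}+\omega(n)>d \, .
\]
\end{proposition}

\begin{proof}
By~\eqref{eqn:maximal}, it is enough to find an integer $z>w$ with
\begin{equation}
\label{eqn:goal}
\tfrac12\phi(z)+\omega(z)<\frac{\phi(n)}{k}+\omega(n)+1 \, .
\end{equation}
Multiply the prime factors of~$n$, with multiplicity, from the largest to the smallest, and stop as soon as the product~$r$ exceeds~$w/3$. Let $p$ be the last factor used, and write
\[
r=pr_0,\qquad n=rs,\qquad c=\lceil 2r/w\rceil \, .
\]
Then $r_0\le w/3$ (recall that $w\ge3$). All prime factors of~$r_0$ are at least~$p$, and all those of~$s$ are at most~$p$.

The open interval $(-n/w,n/w)$ has length at most~$cs$, so it meets each residue class modulo~$s$ at most $c$ times. Integers coprime to~$n$ are coprime to~$s$, whence $k\le c\,\phi(s)$ and
\begin{equation}
\label{eqn:periodic}
\frac{\phi(n)}{k}\ge\frac{\phi(n)}{c\,\phi(s)}\ge\frac{\phi(r)}{c} \, .
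\end{equation}
We claim that
\begin{equation}
\label{eqn:strict}
\frac{\phi(r)}{c}+\omega(r)<\frac{\phi(n)}{k}+\omega(n) \, .
\end{equation}
Only the strictness needs an argument. Equality would force $\phi(n)=\phi(r)\phi(s)$, that is, $\gcd(r,s)=1$, together with $\omega(r)=\omega(n)$. This means $s=1$. But then the bound $k\le c\,\phi(s)$ is strict, because it also counts $a=0$.

If $r\le w$, we take $z=4r/c$. This exceeds~$w$: either $c=1$ and $r>w/3$, or $c=2$ and $r>w/2$. We check~\eqref{eqn:goal} according to the parity of~$r$, and then treat $r>w$.

\smallskip
\emph{Case 1: $r\le w$ and $r$ is odd.} Then $\frac12\phi(z)=\phi(r)/c$ and $\omega(z)=\omega(r)+1$, so~\eqref{eqn:goal} follows from~\eqref{eqn:strict}.

\smallskip
\emph{Case 2: $r\le w$ and $r$ is even.} Then $p=2$, so $s>1$ is a power of~$2$ and $\phi(n)/\phi(s)=2\phi(r)$. Hence $\frac12\phi(z)=2\phi(r)/c\le\phi(n)/k$ by~\eqref{eqn:periodic}. Since $\omega(z)=\omega(n)$, we obtain~\eqref{eqn:goal}.

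\smallskip
\emph{Case 3: $r>w$.} Then $p=r/r_0>3$, so $r_0$ is coprime to~$6$. Let $j\ge1$ be the power of~$2$ with $3jr_0\le w<6jr_0$, and take $z=6jr_0$. From $c<2r/w+1<3r/w\le p/j$ we get $cj\le p-1$, and therefore
\[
\tfrac12\phi(z)+\omega(z)=j\,\phi(r_0)+\omega(r_0)+2\le\frac{(p-1)\phi(r_0)}{c}+\omega(r_0)+2\le\frac{\phi(r)}{c}+\omega(r)+1 \, .
\]
The last step is an equality if $p\nmid r_0$. If $p\mid r_0$, it holds because $\omega(r)=\omega(r_0)$ and $\phi(r)-(p-1)\phi(r_0)=\phi(r_0)\ge p-1\ge c$. Again~\eqref{eqn:goal} follows from~\eqref{eqn:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rabbit}]
Call an integer $q$ \emph{bad} for~$\alpha$ if $\|q\alpha\|<1/w$. Suppose that $A$ is a counterexample, so that every integer is bad for some element of~$A$. Choose $A$ so that its least common denominator~$N$ is as small as possible. Denominators always refer to fractions in lowest terms.

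\smallskip
\emph{Step 1: Every prime $p\mid N$ is the denominator of an element of~$A$.} Otherwise $pA$ contains no integer, and so it is a counterexample with common denominator~$N/p$.

\smallskip
\emph{Step 2: Every prime $p\mid N$ is at most~$w$.} Assume that $p>w$. If $N=p$, then for each $\alpha\in A$ the number of bad $q\in\{1,\dots,p-1\}$ is $2\lfloor(p-1)/w\rfloor$. This is less than $(p-1)/d$, as $w>2d$. So some $q$ is bad for no element of~$A$, a contradiction.

If $N>p$, let $B$ consist of those elements of~$A$ whose denominator divides~$N/p$. By Step~1, applied to a prime factor of~$N/p$, the set $B$ is nonempty. By the minimality of~$N$, some $q$ is bad for no element of~$B$, and the same is then true of the $p$ integers
\[
q+tN/p,\qquad 0\le t<p \, .
\]
They send each $\alpha\in A\setminus B$ to $p$ equally spaced points of~$\RR/\ZZ$, so at most $\lceil 2p/w\rceil<3p/w$ of them are bad for~$\alpha$. Since $A\setminus B$ has at most $d-1\le w/3$ elements, one of these $p$ integers is bad for no element of~$A$, again a contradiction.

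\smallskip
\emph{Step 3: The union bound.} Choose $q$ uniformly among the units modulo~$N$. If $\alpha\in A$ has denominator~$n$, then $q\alpha$ is uniformly distributed over the $\phi(n)$ reduced fractions with denominator~$n$ in~$\RR/\ZZ$, because reduction maps $(\ZZ/N\ZZ)^\times$ onto $(\ZZ/n\ZZ)^\times$. If $n\le w$, then $q$ is never bad for~$\alpha$. By Steps~1 and~2, this leaves at most $d-\omega(N)$ elements of~$A$. For each of these, $q$ is bad with probability $k/\phi(n)$, where $k$ is as in Proposition~\ref{prop:count}, and that proposition gives
\[
\frac{\phi(n)}{k}>d-\omega(n)\ge d-\omega(N) \, .
\]
So the probabilities add up to less than~$1$, and some $q$ is bad for no element of~$A$. This contradiction completes the proof.
\end{proof}

\section{Deep Lattice Points in Lattice Zonotopes}
\label{sect:deep}

It remains to supply extremal examples and to assemble the pieces. As in~\cite[Section~5]{beckschymura}, the examples are parallelepipeds built from Cusick's vectors~\cite{cusick}. Describing them by a change of lattice avoids any computation with their generators.

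\begin{proposition}
\label{prop:sharp}
For every $d\ge1$ there is a lattice parallelepiped $P\subseteq\RR^d$ that has interior lattice points, all of which satisfy $\ca(P,\bu)\ge w-1$.
\end{proposition}

\begin{proof}
Consider the fractions $a/w$ with $1\le a\le w/2$ and $\gcd(a,w)=1$, together with the fractions $1/p$ for the primes $p\mid w$. There are $\frac12\phi(w)+h(w)\le d$ of them, since for prime~$w$ the fraction $1/w$ is of both kinds. Let $\alpha\in(0,1)^d$ list them all, with repetitions if necessary. Choose an invertible matrix~$G$ that maps the lattice $\ZZ^d+\ZZ\alpha$ onto~$\ZZ^d$. Then $G$ is integral, and $P=G[0,1]^d$ has the interior lattice point~$G\alpha$.

Any interior lattice point of~$P$ is of the form $G\by$, with $\by\in(0,1)^d$ and $\by\equiv q\alpha \pmod{\ZZ^d}$ for some integer~$q$. No coordinate of~$\by$ is an integer, so no prime $p\mid w$ divides~$q$. Hence $qa\equiv\pm1\pmod w$ for one of the numerators~$a$ above, and the corresponding coordinate has $\|y_j\|=1/w$. Proposition~\ref{prop:cube} now gives $\ca(P,G\by)\ge w-1$.
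\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z=G[0,1]^m$ and $\bv\in\inter(Z)\cap\ZZ^d$; in particular, $G$ has rank~$d$. Write $\bv=G\bx$ as in Proposition~\ref{prop:vertex}. Theorem~\ref{thm:rabbit}, applied to $A=\{\|x_1\|,\dots,\|x_m\|\}$, yields an integer~$q$ with $\|qx_j\|\ge 1/w$ for all~$j$. Let $\by=q\bx-\lfloor q\bx\rfloor$, where we round coordinatewise. Then $\by\in[\frac1w,1-\frac1w]^m$, and
\[
\bu:=G\by=q\bv-G\lfloor q\bx\rfloor
\]
is an interior lattice point of~$Z$. By Proposition~\ref{prop:cube}, it satisfies $\ca(Z,\bu)\le w-1$. The order of growth was shown in Proposition~\ref{prop:size}, and the optimality in Proposition~\ref{prop:sharp}.
\end{proof}

\section{Outlook}
\label{sect:outlook}

Only rational velocities were needed above, but the formula $\rab(d)=1/w$ follows in full. Given $\alpha\in(\RR\setminus\ZZ)^d$, let $H$ be the closure of $\ZZ\alpha$ in~$\RR^d/\ZZ^d$. Torsion points are dense in every closed subgroup of a torus, so $H$ contains a rational point with no zero coordinate. By Theorem~\ref{thm:rabbit}, some multiple of this point has all its coordinates at distance at least $1/w$ from~$\ZZ$, and this multiple is a limit of multiples of~$\alpha$. Hence $\rab(d)\ge 1/w$. The vector in the proof of Proposition~\ref{prop:sharp} gives the reverse inequality.

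Beck \& Schymura also ask for the analogue of Theorem~\ref{thm:main} for arbitrary symmetric lattice polytopes~\cite[Section~8]{beckschymura}. Our argument does not address this question, since it depends on reducing each coordinate of a cube modulo~$1$ independently of the others.

\end{document}
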